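\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Galois groups of best rank-$k$ approximations]{Galois groups of best rank-$k$ approximations:\\ the limits of Eckart-Young for tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical rank-$k$ approximations of a matrix are sums of $k$ of its critical rank-one approximations. We prove that for general tensors of order at least three, the critical approximations of different ranks are independent: their joint Galois group is a product of full symmetric groups, one for each rank. This holds for ordinary, symmetric and partially symmetric tensors in balanced formats, for all ranks up to asymptotically half the generic rank. It follows that the Eckart-Young Theorem of Draisma, Ottaviani and Tocino is optimal in the number of terms that it uses. We also prove that no finite deflation procedure computes the critical rank-$k$ approximations, for any $k$ from two up to asymptotically the generic rank.
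\end{abstract}

\maketitle

\section{Introduction}

By the Eckart-Young Theorem, one singular value decomposition solves the problem of best approximation of a matrix in all ranks at once. Write a general $m\times n$-matrix, $m\le n$, as the sum $B_1+\cdots+B_m$ of the terms of this decomposition. The critical points of its distance function on the rank-$k$ matrices are then the sums of $k$ of the $B_i$. The symmetries of the problem are correspondingly few: its Galois group is the symmetric group $\fS_m$, acting on $k$-element subsets \cite[Theorem 7]{Duff}.

For tensors, the obvious imitations of this recipe fail. Subtracting a best rank-one approximation can raise the rank \cite{SC}, and decompositions whose truncations are optimal are exceptional \cite{VNVM}; see also \cite{RHST}. On the other hand, Draisma, Ottaviani and Tocino \cite{DOT} proved that in balanced formats every critical rank-$k$ approximation of a general tensor is a linear combination of the critical rank-one approximations. (For other formats see \cite{ST,TV}.) These results leave the main question open: is there some formula, however complicated, that produces rank-$k$ approximations from rank-one approximations? We show that there is none, by determining the Galois group.

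Let $V_\ell=\CC^{n_\ell}$ and
\[ T=S^{d_1}V_1\otimes\cdots\otimes S^{d_p}V_p,\qquad
d=\sum_\ell d_\ell,\qquad N=\dim T,\qquad \delta=\sum_\ell(n_\ell-1). \]
The space $T$ carries the complex bilinear Frobenius form $(.|.)$. Let $X\subseteq T$ be the cone of tensors $v_1^{d_1}\otimes\cdots\otimes v_p^{d_p}$, and $\Sec_k(X)$ the closure of the set of sums of $k$ of them. A \emph{critical rank-$k$ tensor} for $f\in T$ is a smooth point $g$ of $\Sec_k(X)$ with $f-g\perp T_g\Sec_k(X)$. A general $f$ has a finite number $D_k$ of these \cite{DHOST}; the number $D_1$ is computed in \cite{FO}. Their entries are algebraic over the field $\CC(f)$ of rational functions in the entries of $f$.

Put $r_\ell=n_\ell-4$ and $N'=\dim\bigotimes_\ell S^{d_\ell}\CC^{r_\ell}$. We call $T$ \emph{admissible} if $d\ge3$, all $r_\ell\ge2$, and whenever $d_\ell=1$ we have $p\ge3$ and the triangle inequality $r_\ell\le\sum_{i\ne\ell}r_i$. Set
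\[ \kappa(T)=\max\Big\{\frac12\min_\ell r_\ell,\ \frac{N'}{2\delta}-2\delta\Big\}. \]
For instance, $(\CC^n)^{\otimes d}$ and $S^d\CC^n$ are admissible for all $d\ge3$ and $n\ge6$. If the $d_\ell$ are fixed and all $n_\ell$ equal $n\to\infty$, then $\kappa(T)$ is asymptotic to half the generic rank. For $n\times n\times n$-tensors it is about $n^2/6$.

\begin{thm}\label{thm:Main}
Let $T$ be admissible and $1\le k\le\kappa(T)$. The field generated by all critical tensors of ranks $1,\ldots,k$ for $f$ has Galois group
\[ \fS_{D_1}\times\fS_{D_2}\times\cdots\times\fS_{D_k} \]
over $\CC(f)$.
\end{thm}

Two corollaries describe what this means for the Eckart-Young Theorem. For the first, we recall \cite[Theorem 1.1]{DOT}. If $n_\ell-1\le\sum_{i\ne\ell}(n_i-1)$ whenever $d_\ell=1$, as is the case for admissible $T$, then the critical rank-one tensors for a general $f$ span the \emph{critical space} $H_f$. This space has dimension $N-\sum_\ell\binom{n_\ell}2$, and it contains $f$ and the critical tensors of all ranks.

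\begin{cor}\label{cor:span}
Let $T$ be admissible and $f$ general. Any $\dim H_f$ critical rank-one tensors form a basis of $H_f$. In each of these bases, all coordinates of $f$, and of every critical rank-$k$ tensor with $2\le k\le\kappa(T)$, are nonzero.
\end{cor}

So where a matrix needs $k$ terms, an $n\times n\times n$-tensor needs exactly $n^3-3\binom n2$, already for $k=2$ and $n\ge 8$.

\begin{cor}\label{cor:radicals}
Let $T$ be admissible, $1\le k\le\kappa(T)$, and let $K\supseteq\CC(f)$ be generated by the critical tensors of all ranks $j\le\kappa(T)$ with $j\ne k$. A critical rank-$k$ tensor $g$ and its squared distance $(f-g|f-g)$ both have degree $D_k$ over $K$. Neither is expressible by radicals over $K$.
\end{cor}

A deflation procedure has more freedom than this: it may take critical rank-one approximations of residuals, or of any other tensors computed along the way. An isolated critical rank-one tensor for an arbitrary element of $T$ has degree at most $D_1$ over the field of its entries. The next theorem therefore excludes all such procedures, in nearly all subgeneric ranks.

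\begin{thm}\label{thm:Deflation}
Fix $\eps>0$ and $d_1,\ldots,d_p$ with $d\ge3$, such that $p\ge3$ or all $d_\ell\ge2$. Let all $n_\ell$ be equal to a sufficiently large $n$, let $\rho$ be the generic rank in $T$, and let $2\le k\le(1-\eps)\rho$. Then no critical rank-$k$ tensor for $f$, nor its squared distance to $f$, is defined over a field obtained from $\CC(f)$ by finitely many extensions that are radical or have degree at most $D_1$.
\end{thm}

These statements apply to real best approximations. Near a general real tensor of real rank $k$, a best real rank-$k$ approximation exists and is a critical rank-$k$ tensor. Moreover, almost every real $f$ has algebraically independent entries, and for such $f$ the statements hold with $\overline{\mathbb Q}(f)$ in place of $\CC(f)$.

The closest earlier work on Galois groups that we know is that of Duff \cite{Duff}. He treats matrices and introduces the \emph{Galois width}, the measure of complexity that underlies Theorem~\ref{thm:Deflation}. Duff and Lee \cite{DL} certify the monodromy of individual nearest-point problems numerically, and they record the expectation that most such problems have full symmetric monodromy. Matrices show that this can fail for the Frobenius norm. We know of no earlier determination of these groups in the formats considered here, even for $k=1$.

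As in the work of Harris \cite{Harris}, we identify the Galois group with a monodromy group and look for a transposition. The difficulty is that neither the numbers $D_k$ nor the singularities of $\Sec_k(X)$ are known in general, so we cannot follow all critical points through a degeneration. We avoid this by showing that the normal vector of a suitable branch hypersurface determines the critical point that ramifies there.

In Section~\ref{sec:Sing} we construct tensors with prescribed singularities. Section~\ref{sec:Spaces} describes the critical tensors by a family of linear spaces, and Section~\ref{sec:Monodromy} computes the monodromy of that family. The results above are deduced in Section~\ref{sec:Final}. Until then, $T$ is admissible and $1\le k\le\kappa(T)$.

\section{Tensors with prescribed singularities}\label{sec:Sing}

\subsection*{Points and jets}

We regard $T$ as a graded piece of the symmetric algebra of $\bigoplus_\ell V_\ell$, and write $x(v)=\prod_\ell v_\ell^{d_\ell}$. The form $(.|.)$ is determined by $(x(v)|x(v'))=\prod_\ell(v_\ell|v'_\ell)^{d_\ell}$. It is positive definite on real tensors. We identify $\nu\in T$ with the multihomogeneous polynomial $\nu(v)=(\nu|x(v))$.

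At a point $[x]=[x(v)]$ of $\Pe X$, choose complements $C_\ell$ to the $v_\ell$. Then $u\mapsto[x(v+u)]$, for $u\in C=\bigoplus_\ell C_\ell$, is a chart of $\Pe X$, and $\dim C=\delta$. The tangent space of $X$ is
\[ T_x=\CC x\oplus Dx(C)=\sum_\ell V_\ell\cdot x/v_\ell. \]
A tensor $\nu$ is orthogonal to $T_x$ if and only if it is singular at $[x]$. Its \emph{Hessian} there is the form $(\nu|D^2x(\cdot,\cdot))$ on $C$.

A \emph{jet} $z$ is a point $[x]$ together with a tangent direction $\CC\xi\subseteq C$ such that all components $\xi_\ell$ are nonzero. Let $\langle z\rangle$ be the span of $x$ and $Dx(\xi)$. Let $Y_\ell(z)$ be the span of $x/v_\ell$ and its derivative along $\xi$, and put
\[ E(z)=T_x+D^2x(\xi,C)=\sum_\ell V_\ell\cdot Y_\ell(z). \]
This is the tangent space to the tangential variety of $X$ at a general point of $\langle z\rangle$, for general $z$. We have $\nu\perp E(z)$ if and only if $\nu$ is singular at $[x]$ and $\xi$ lies in the kernel of its Hessian.

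The dimension of $E(z)$ is $2\delta+1$. Indeed, $D^2x(\xi,\eta)\in T_x$ means that $\xi_\ell\eta_i+\eta_\ell\xi_i=0$ for $i\ne\ell$ and that $\xi_\ell\eta_\ell=0$ whenever $d_\ell\ge2$. As $d\ge3$, these equations force $\eta=0$.

We say that $\nu\perp E(z)$ has a \emph{cusp} at $z$ if the kernel of its Hessian is exactly $\CC\xi$ and its third derivative along $\xi$ is nonzero. This is a singularity of type $A_2$, so $u=0$ is an isolated critical point of $\nu(v+u)$.

For subspaces $U_\ell\subseteq V_\ell$ we write $T(U)=\bigotimes_\ell S^{d_\ell}U_\ell$.

\begin{lem}\label{lem:Enlarge}
Let $z_1,\ldots,z_s$ be jets in $\Pe T(U)$. If the spaces $E(z_j)$ formed in $T(U)$ are linearly independent, then so are the spaces $E(z_j)$ formed in $T$. The same holds for points and their tangent spaces.
\end{lem}

\begin{proof}
Let $U'_\ell$ be a complement of $U_\ell$. Passing to $T$ adds the summands $U'_\ell\cdot Y_\ell(z_j)$, which for different $\ell$ lie in different graded pieces. So it suffices that $Y_\ell(z_1),\ldots,Y_\ell(z_s)$ be independent for each $\ell$. A relation among them, multiplied by a nonzero vector of $U_\ell$, gives a relation among the spaces formed in $T(U)$. The proof for points is the same.
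\end{proof}

\subsection*{An auxiliary quadratic form}

We use the following theorem of Taveira Blomenhofer and Casarotti \cite[Theorem 1.1]{BC}. It builds on ideas of {\AA}dlandsvik and Nenashev.

\begin{thm}\label{thm:BC}
Let $Y$ be an irreducible invariant cone of dimension $e$ in an irreducible representation of dimension $M$. The tangent spaces to $Y$ at $s$ general points are independent if $s\le M/e-e$. The generic rank with respect to $Y$ lies between $M/e$ and $M/e+e$.
\end{thm}

Write $V_\ell=V''_\ell\oplus V'_\ell$, where $V''_\ell=\CC^4$ has coordinates $y_{\ell1},\ldots,y_{\ell4}$ and $V'_\ell=\CC^{r_\ell}$. Let $\cQ$ be the space of quadratic forms on $\bigoplus_\ell V'_\ell$ of degree at most $d_\ell$ in $V'_\ell$. It contains a nondegenerate form. Indeed, it is the space of Hessians of singular hyperplane sections of the Segre-Veronese embedding of $\prod_\ell\Pe^{r_\ell}$, and the triangle inequalities say that the dual of this variety is a hypersurface \cite[Chapter 1, Corollary 5.11]{GKZ}. For $q\in\cQ$, let $q^{[i]}\in T$ be the homogenization of $q$ by the variables $y_{1i},\ldots,y_{pi}$.

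\begin{lem}\label{lem:Quadric}
For $k-1$ general jets $z_j$ in $\Pe T(V')$, the spaces $E(z_j)\subseteq T$ are independent, and there is a nondegenerate $q\in\cQ$ with $q^{[i]}\perp E(z_j)$ for all $i,j$. The same holds for the tangent spaces at $2k-2$ general points of $\Pe X\cap\Pe T(V')$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Enlarge} we may check independence in $T(V')$. If $k\le N'/(2\delta)-2\delta$, apply Theorem~\ref{thm:BC} to the cone of rank-one tensors and to its tangential variety. These have dimensions at most $\delta$ and $2\delta$. If $2k\le\min_\ell r_\ell$, place the jets, or the points, on disjoint sets of coordinates. Each of the spaces then has degree at least $d-1>d/2$ in its own coordinates, so they are independent.

The elements of $E(z_j)$ have degree at most one in $V''$, and $q^{[i]}$ has degree $d-2$. So for $d\ge4$ any nondegenerate $q$ will do.

Let $d=3$, so that $p\in\{1,3\}$. Then $q=\sum_\ell q_\ell$ and $q^{[i]}=\sum_\ell y_{\ell i}q_\ell$, where the $q_\ell$ are the multihomogeneous components of $q$. A jet $(v,\xi)$ imposes the conditions
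\begin{equation}\label{eq:Jet}
q_\ell(v)=0,\qquad dq_\ell(v)\,\xi=0\qquad(\ell=1,\ldots,p).
\end{equation}
We add the jets one at a time. Let $\cL=\bigoplus_\ell\cL_\ell\subseteq\cQ$ be the space cut out by the previous jets, and assume that it contains a nondegenerate form.

The components of $\cQ$ have dimensions $\beta=\binom{r_1+1}2$ if $p=1$, and $\beta=r_ir_j$ if $p=3$. In the first range of $k$ we have $2k\le\beta-4\delta$, and in the second we may assume $\min_\ell r_\ell\ge2k\ge4$. In both cases
\[ \dim\cL_\ell\ge\beta-2k+3>\tbinom{p+2}2. \]
Hence the rational map defined by $\cL_\ell$ has an image of dimension greater than $p$. Otherwise a general affine $p$-plane would dominate that image, and $\cL_\ell$ would embed into the polynomials of degree at most two on this plane.

It follows that for general $(v,\xi)$, the differentials at $v$ of the members of $\cL_\ell$ satisfying \eqref{eq:Jet} form a space of dimension at least $p$. We can therefore choose a solution $q\in\cL$ of \eqref{eq:Jet} with $dq_1(v),\ldots,dq_p(v)$ independent. The Jacobian of \eqref{eq:Jet} with respect to $(v,\xi)$ then has full rank. So every form in $\cL$ near $q$, and in particular a nondegenerate one, satisfies \eqref{eq:Jet} for a nearby jet. Near $(v,\xi)$ the solution spaces of \eqref{eq:Jet} form a vector bundle, so a general jet admits a nondegenerate solution. For points, omit the equations involving $\xi$.
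\end{proof}

\subsection*{Cusps and nodes}

Let $b$ be the $p\times p$-matrix with entries $b_{\ell i}=d_\ell d_i$ for $i\ne\ell$ and $b_{\ell\ell}=d_\ell(d_\ell-1)$. Its determinant is $\pm(d-1)\prod_\ell d_\ell\ne0$. Put $\bar T=\bigotimes_\ell S^{d_\ell}\CC^{n_\ell-1}$.

\begin{prop}\label{prop:Cusps}
For $k$ general jets $z_i$ in $\Pe T$, the spaces $E(z_i)$ are independent, and a general tensor orthogonal to all of them has a cusp at each $z_i$. The same holds in $\bar T$.
\end{prop}

\begin{proof}
The orthogonal complements form a vector bundle over the set of tuples with independent $E(z_i)$. By irreducibility and symmetry, it suffices to find one such tuple and one orthogonal tensor with a cusp at $z_1$.

Choose $z_2,\ldots,z_k$ and $q$ as in Lemma~\ref{lem:Quadric}. Let $z_1$ have point $(e_1,\ldots,e_1)$ and direction $\xi=(e_2,\ldots,e_2)$, where the $e_i$ form the basis of $V''_\ell$. The elements of $E(z_1)$ have degree at least two in $V''$, so all $k$ spaces are independent.

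Write $s_\ell=y_{\ell2}$ and $t_\ell=y_{\ell3}$. Put
\[ q_0=t_1t_2+\sum_{\ell\bmod p}t_\ell(s_{\ell+1}-s_{\ell+2})\quad(p\ge3),\qquad
q_0=\sum_\ell t_\ell^2+\sum_{\ell<p}(s_\ell-s_{\ell+1})^2\quad(p\le2). \]
As a form in the $s_\ell$ and $t_\ell$, it has kernel $\CC\xi$. By admissibility it has degree at most $d_\ell$ in the $\ell$-th set of variables. Add to $q_0+q$ the quadratic form with matrix $b$ in the $y_{\ell4}$, and a cubic monomial in the $s_\ell$ dividing $\prod_\ell s_\ell^{d_\ell}$. Homogenize by the $y_{\ell1}$. The result has a cusp at $z_1$. It differs from $q^{[1]}$ by an element of $T(V'')$, so it is orthogonal to the other $E(z_j)$. For $\bar T$, omit the variables $y_{\ell4}$.
\end{proof}

\begin{prop}\label{prop:Pencil}
The tangent spaces at $2k$ general points of $\Pe X$ are independent. In a general pencil of tensors singular at these points, no member has a degenerate Hessian at two of them.
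\end{prop}

\begin{proof}
As before, it suffices to give one example that works for the first two points. Take these to be $(e_1,\ldots,e_1)$ and $(e_2,\ldots,e_2)$, and take the other points and $q$ from Lemma~\ref{lem:Quadric}. Comparing degrees shows that the tangent spaces are independent. Consider the forms
\[ \psi=\alpha\,y_1^{d-2}(y_2y_3+y_4^2)+\beta\,y_2^{d-2}(y_1y_4+y_3^2),\qquad(\alpha:\beta)\in\Pe^1, \]
on $\CC^4$. They are singular at $e_1$ and $e_2$. The quadratic part at $e_1$ is $\alpha(y_2y_3+y_4^2)$, with the additional term $\beta y_2y_4$ if $d=3$. In either case the Hessian determinant is $-2\alpha^3$. At $e_2$ it is $-2\beta^3$.

Let $\tilde\psi\in T(V'')$ be the partial polarization of $\psi$. Its Hessians at our two points are, up to a nonzero constant, the Kronecker products of $b$ with those of $\psi$. Hence $\tilde\psi+\alpha q^{[1]}+\beta q^{[2]}$ is singular at all $2k$ points. Its Hessian is degenerate at the first point only if $\alpha=0$, and at the second only if $\beta=0$.
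\end{proof}

\section{A family of linear spaces}\label{sec:Spaces}

\subsection*{The critical correspondence}

For a set $P=\{[x_1],\ldots,[x_k]\}\subseteq\Pe X$, put $L_P=\sum_i\CC x_i$ and $T_P=\sum_iT_{x_i}$. Let $B$ be the set of those $P$ for which the $T_{x_i}$ are independent and $(.|.)$ is nondegenerate on $L_P$. It contains the general real $P$, and it is a smooth irreducible variety of dimension $m=k\delta$. For $P\in B$ define
\[ A_P=L_P\oplus T_P^\perp,\qquad W_P=A_P^\perp=T_P\cap L_P^\perp. \]
Then $\dim W_P=m$, so
\[ \cN=\cN_k=\{(P,f)\in B\times T\mid f\in A_P\} \]
is a vector bundle over $B$ of total dimension $N$. Let $\pi:\cN\to T$ be the projection. For $f\in A_P$ we always write
\[ f=g+\nu,\qquad g=\sum_i\lambda_ix_i,\qquad\nu\perp T_P. \]

The following lemma is proved by the method of contact loci of Chiantini and Ciliberto \cite{CC}; see also \cite{CO}.

\begin{lem}\label{lem:Ident}
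The map $(P,w)\mapsto w$ is birational onto its image, both on $\{(P,w)\mid w\in T_P\}$ and on $\{(P,w)\mid w\in L_P\}$. The same holds in $\bar T$.
\end{lem}

\begin{proof}
A general $w=\sum_i(\mu_ix_i+Dx_i(\xi_i))\in T_P$ determines jets $z_i$. The differential of the first map at $(P,w)$ has image $\bigoplus_iE(z_i)$. This has dimension $k(2\delta+1)$, as does the source, so the map is generically finite. Let $(P',w)$ be any preimage of $w$, with jets $z'_j$. It is general as well, and near both preimages the map is an isomorphism onto a neighbourhood of the smooth point $w$ of the image.

Move $w$ slightly within $\sum_i\langle z_i\rangle$. The $z_i$ do not move, so the tangent space $\bigoplus_iE(z_i)=\bigoplus_jE(z'_j)$ of the image is constant. By Proposition~\ref{prop:Cusps}, some tensor orthogonal to it has cusps at the initial jets $z'_j$. It is singular at the moved jets, with their directions in the kernels of its Hessians. Hence the $z'_j$ do not move either, and $\sum_i\langle z_i\rangle\subseteq\sum_j\langle z'_j\rangle$.

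Write $x_i=\sum_jw_j$ with $w_j\in\langle z'_j\rangle$. The Lie algebra $\bigoplus_\ell\mathfrak{gl}(V_\ell)$ maps $w_j$ into $E(z'_j)$, and these spaces are independent. So every element of the Lie algebra that kills $x_i$ kills each $w_j$. But $x_i$ is a highest weight vector of the irreducible module $T$ for a suitable Borel subalgebra, and hence $w_j\in\CC x_i$. Thus $x_i\in\langle z'_j\rangle$ for some $j$.

The only rank-one tensors in $\langle z'_j\rangle$ are the multiples of $x'_j$. Indeed, another one would have degree exactly one in the complement $C$ at $x'_j$. It would then involve a single $C_\ell$, with $d_\ell=1$, whereas the direction of $z'_j$ involves all the $C_\ell$. We conclude that $P=P'$.

For the second map, use points and tangent spaces in place of jets and the spaces $E(z)$. The argument also applies in $\bar T$.
\end{proof}

By this lemma and Terracini's Lemma, $(P,f)\mapsto(g,f)$ is a birational map from $\cN$ to the irreducible variety of pairs in which $g$ is a critical rank-$k$ tensor for $f$. So for general $f$ the fibre $\pi^{-1}(f)$ is the set of critical rank-$k$ tensors.

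\begin{prop}\label{prop:Normal}
The map $(P,w)\mapsto w$ on $\{(P,w)\mid w\in W_P\}$ is birational onto its image. In particular, the closure $\Theta$ of $\bigcup_PW_P$ has dimension $2m$, and $P\mapsto A_P$ is birational onto its image in the Grassmannian.
\end{prop}

\begin{proof}
Forgetting the $c$-th coordinate in each $V_\ell$ gives a projection $T\to\bar T$, which we denote by a bar. For general $P$ it maps $T_P$ onto $T_{\bar P}$. We claim that it already maps $W_P$ onto $T_{\bar P}$.

Write $x_i=x(v_i)$ and $x_i^-=x_i/v_{i1}$. The tensors $e_cx_i^-$, with $e_c\in V_1$, lie in $T_P$ and project to zero. Moreover
\[ (e_cx_i^-|x_j)=(e_c|v_{j1})\,(x_i^-|x_j^-). \]
The $x_i^-$ are independent, because the $T_{x_i}$ are. So this $k\times k$-matrix is invertible for general real $P$, and hence for general $P$. Therefore $T_P=W_P+\sum_i\CC e_cx_i^-$, which proves the claim.

Thus, if $(P,w)$ is general with $w\in W_P$, then $(\bar P,\bar w)$ is general with $\bar w\in T_{\bar P}$. By Lemma~\ref{lem:Ident}, $w$ determines $\bar P$. The two sets $\bar P$ for $c=3$ and $c=4$ determine $P$, since their points can be matched by the ratio of the first two coordinates in $V_1$. So the map is injective on a dense open set. The last assertion follows because a general element of $A_P^\perp$ determines $P$.
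\end{proof}

\subsection*{The differential}

Let $C^i$ be the complement chosen at $x_i$. For $\xi=(\xi_1,\ldots,\xi_k)\in\bigoplus_iC^i$, let $w(\xi)$ be the orthogonal projection of $\sum_iDx_i(\xi_i)$ to $L_P^\perp$. This identifies $W_P$ with $\bigoplus_iC^i$, which is also the tangent space of $B$ at $P$. Put $\Gamma(\xi,\eta)=(w(\xi)|w(\eta))$. For $f\in A_P$, let $S_i$ be the Hessian of $\nu$ at $[x_i]$, and define
\begin{equation}\label{eq:Hess}
\Phi_f(\xi,\eta)=\sum_i\big(\lambda_i\Gamma(\xi,\eta_i)-S_i(\xi_i,\eta_i)\big),\qquad J_P(f)=\det\Phi_f.
\end{equation}
The form $\Phi_f$ depends linearly on $f$.

\begin{lem}\label{lem:Diff}
Let $(P(t),f(t))$ be a curve in $\cN$ through $(P,f)$ with $\dot P=\eta$. Then $(w(\xi)|\dot f)=\Phi_f(\xi,\eta)$. Hence $\pi$ is \'etale exactly where $J_P(f)\ne0$, and the orthogonal complement of the image of $d\pi$ is $\{w(\xi)\mid\Phi_f(\xi,\cdot)=0\}$.
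\end{lem}

\begin{proof}
We have $\dot f=\sum_i\dot\lambda_ix_i+\sum_i\lambda_iDx_i(\eta_i)+\dot\nu$. Differentiating $\nu\perp T_{x_i}$ gives $(\dot\nu|x_i)=0$ and $(\dot\nu|Dx_i(\xi_i))=-S_i(\xi_i,\eta_i)$. Pairing with $w(\xi)$ gives the formula. The rest follows because $d\pi$ maps the tangent space of the fibre over $P$ isomorphically onto $A_P$.
\end{proof}

If $P$ is real, $\nu=0$ and all $\lambda_i\ne0$, then $J_P(f)\ne0$. In particular $\pi$ is dominant, of degree $D_k$.

\section{The monodromy of the critical tensors}\label{sec:Monodromy}

\subsection*{A fold}

\begin{prop}\label{prop:Fold}
There is an irreducible divisor $R\subseteq\cN$ with the following properties.
\begin{enumerate}
\item $R$ dominates a hypersurface $\Delta\subseteq T$, and $\pi$ has ramification index two along $R$.
\item For general $(P,f)\in R$, the normal vectors of $\Delta$ at $f$ lie in $W_P$. These vectors fill a dense subset of $\Theta$.
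\item The two points $(P',f')$ and $(P'',f')$ of a general fibre near a general point of $R$ satisfy $A_{P'}+A_{P''}=T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ and $\xi$ be general, and let $z_i$ be the jet at $[x_i]$ with direction $\xi_i$. The space $F=\{f\in A_P\mid\Phi_f(\xi,\cdot)=0\}$ is defined by
\begin{equation}\label{eq:F}
S_i(\xi_i,\eta_i)=\lambda_i\Gamma(\xi,\eta_i)\qquad(\eta_i\in C^i,\ i=1,\ldots,k).
\end{equation}
Since the $E(z_i)$ are independent and of dimension $2\delta+1$,
\begin{equation}\label{eq:Onto}
T_P^\perp\to\bigoplus_i(C^i)^*,\quad\nu\mapsto(S_i(\xi_i,\cdot))_i\quad\text{is surjective.}
\end{equation}
So $\dim F=N-2m$, and the $\lambda_i$ take arbitrary values on $F$. The triples $(P,[\xi],f)$ with $f\in F$ form an irreducible variety of dimension $m+(m-1)+(N-2m)=N-1$. Let $R$ be the closure of its image in $\cN$. By Proposition~\ref{prop:Cusps}, there is a tensor $\nu_0\in F$, with all $\lambda_i=0$, that has a cusp at each $z_i$.

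\emph{The form $\Phi_f$ has corank one for general $f\in F$.} The symmetric form $\Phi_{\nu_0}$ has kernel $\bigoplus_i\CC\xi_i$. Take $f_1\in F$ with all $\lambda_i=1$, and put $\gamma_{ij}=\Gamma(\xi_i,\xi_j)$. By \eqref{eq:F}, the matrix $\Phi_{f_1}(\xi_i,\xi_j)$ is minus the Laplacian of the complete graph with edge weights $\gamma_{ij}$.

These weights are nonzero for general data. To see this, take general real points with all $v_{i1}$ orthogonal to a unit vector $e\in V_1$, and take $\xi_i=e$. Then $Dx_i(e)\perp L_P$ and $\gamma_{ij}=d_1(x_i^-|x_j^-)\ne0$.

Rescaling $\xi_i$ by $c_i$ multiplies $\gamma_{ij}$ by $c_ic_j$. By the matrix-tree theorem, the coefficient of $c_1^{k-1}c_2\cdots c_k$ in a principal $(k-1)$-minor of the Laplacian is $\prod_{j>1}\gamma_{1j}$, as only the star has these vertex degrees. So the Laplacian has rank $k-1$ for general $\xi$. Hence $\Phi_{\nu_0+tf_1}$ has rank at least $(m-k)+(k-1)$ for small $t\ne0$.

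\emph{The point $(P,\nu_0)$ is isolated in its fibre under $\pi$.} Otherwise there is a nonconstant analytic arc $(u_1(t),\ldots,u_k(t))$ through the origin of the charts such that $\nu_0\in A_{P(t)}$. Put $\varphi_i(u)=\nu_0(v_i+u)$, and let $a$ be the least order of vanishing of the gradients $d\varphi_i(u_i(t))$. It is finite, because cusps are isolated critical points. By the chain rule, all $\varphi_i(u_i(t))$ are $O(t^{a+1})$. These numbers are the products of $g(t)\in L_{P(t)}$ with a basis of $L_{P(t)}$, so $g(t)=O(t^{a+1})$. But then $d\varphi_i(u_i(t))=(g(t)|Dx_i(\cdot))=O(t^{a+1})$ for all $i$, a contradiction.

By the first assertion, a general point of $R$ determines $[\xi]$, so $R$ is a divisor. By the second and semicontinuity of fibre dimension, it dominates a hypersurface $\Delta$. At a general point of $R$ the image of $d\pi$ is the hyperplane $w(\xi)^\perp$, which must be $T_f\Delta$. This proves (2).

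By \eqref{eq:F} and the symmetry of $\Gamma$ and $S_i$, the right kernel of $\Phi_f$ is spanned by $\eta=(\xi_i/\lambda_i)_i$. The derivative of $J_P$ at $f$ in a direction $f'\in A_P$ is a nonzero constant times $\Phi_{f'}(\xi,\eta)$. By \eqref{eq:Onto} this is nonzero for some $f'$. So the Jacobian of $\pi$ vanishes simply along $R$, which proves (1).

In suitable local coordinates $\pi$ is now $(s,y)\mapsto(s^2,y)$. For fixed $y$, the curve $P(s)$ in $B$ has tangent direction $\eta$ at $s=0$. Write $A_{P(s)}$ as the graph of a linear map $\theta(s)$ from $A_P$ to a complement, identified with $W_P^*$. By Lemma~\ref{lem:Diff}, $\theta'(0)$ is a nonzero multiple of $f'\mapsto\Phi_{f'}(\cdot,\eta)$, which is surjective by \eqref{eq:Onto}. Then $\theta(s)-\theta(-s)$ is surjective for small $s\ne0$. This proves (3).
\end{proof}

\subsection*{No other critical tensor ramifies along the fold}

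Critical tensors can also be permuted when they run into the singular locus of a secant variety, or off to infinity. To include these cases, let $\overline{\cN}_j$ be the normalization of $T$ in the function field of $\cN_j$. It is finite over $T$.

\begin{prop}\label{prop:Transposition}
A small loop around a general point of $\Delta$ exchanges two critical rank-$k$ tensors. It fixes all other critical tensors of ranks $1,\ldots,k$.
\end{prop}

\begin{proof}
Let $j\le k$, and let $R'\subseteq\overline{\cN}_j$ be a prime divisor over $\Delta$ with ramification index $e\ge2$. By normality, the rational map $(P,f)\mapsto A_P$ to the Grassmannian is defined at a general point $o$ of $R'$. Let $A_o$ be its value, and let $f\in\Delta$ be the image of $o$.

We claim that $A_o\subseteq T_f\Delta$. Near $o$ the projection has the form $(s,y)\mapsto(s^e,y)$, where $s^e$ is a local equation of $\Delta$. Suppose that the claim fails. Then for general $(P',f')\in\cN_j$ close to $o$, some line in $A_{P'}$ through $f'$ meets $\Delta$ transversally near $f$. This line lifts to $\cN_j$ by keeping $P'$ fixed, and hence lifts to $\overline{\cN}_j$ by finiteness. The lift of a small disc containing $f'$ and the intersection point stays near $o$. On it, $s$ is holomorphic and $s^e$ has a simple zero, which is impossible.

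So the normal vectors at general points of $\Delta$ lie in the spaces $A_o^\perp$. These spaces have dimension $j\delta$ and vary in a family of dimension at most $j\delta$. The normal vectors are dense in $\Theta$, which has dimension $2k\delta$. It follows that $j=k$, and that $A_o=A_P$ for a general $P\in B$.

Since $P\mapsto A_P$ is birational onto its image, the rational map $\overline{\cN}_k\dashrightarrow\cN$ is defined at $o$, with value $(P,f)$. By Proposition~\ref{prop:Normal}, a general vector of $\Theta$ lies in $W_P$ for only one $P$. So the normal of $\Delta$ at $f$ determines $P$. This shows both that $R\to\Delta$ is birational and that $R'$ is the divisor corresponding to $R$. Thus over a general point of $\Delta$ there is exactly one ramification point, and it has index two.
\end{proof}

\subsection*{The full symmetric group}

\begin{prop}\label{prop:Full}
The monodromy group $G$ of $\pi$ is $\fS_{D_k}$.
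\end{prop}

\begin{proof}
As $\pi$ commutes with scaling, we may work over $\Pe T$. Let $\Omega\subseteq\Pe T$ be a dense open set over which $\pi$ is a finite covering. The group $G$ is transitive, since $\cN$ is irreducible. Call two points of a fibre \emph{equivalent} if they are equal or their transposition lies in $G$. This is a $G$-invariant equivalence relation. It suffices to show that $G$ preserves one of its classes, because then there is only one class.

Let $\Lambda$ be the open subset of $\cN\times_T\cN$ of pairs $((P,f),(Q,f))$ with $A_P+A_Q=T$. It is a vector bundle over an open subset of $B\times B$, so it is irreducible. By Propositions~\ref{prop:Fold}(3) and~\ref{prop:Transposition}, it contains a pair of equivalent points over $\Omega$. Hence all its pairs over $\Omega$ are equivalent.

Take general $P,Q\in B$ and a general line $\mathsf L\subseteq\Pe((T_P+T_Q)^\perp)$. By Proposition~\ref{prop:Pencil} we have $A_P+A_Q=T$. On $\mathsf L$ all coefficients $\lambda_i$ vanish. So by \eqref{eq:Hess}, $J_P$ and $J_Q$ are, up to sign, the products of the Hessian determinants at the points of $P$ and of $Q$. By Proposition~\ref{prop:Pencil} they have no common zero on $\mathsf L$.

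Cover $\mathsf L$ by two compact sets on which $J_P$ and $J_Q$, respectively, do not vanish. By Lemma~\ref{lem:Diff}, the sections $f\mapsto(P,f)$ and $f\mapsto(Q,f)$ over these sets extend to holomorphic sections of $\pi$ over neighbourhoods $O_P$ and $O_Q$ in $\Pe T$. After shrinking the neighbourhoods, the two sections form a pair in $\Lambda$ at every point of $O_P\cap O_Q$. Together they therefore select an equivalence class continuously over $(O_P\cup O_Q)\cap\Omega$.

A general line $\mathsf L'\subseteq\Pe T$ close to $\mathsf L$ lies in $O_P\cup O_Q$. So all loops in $\mathsf L'\cap\Omega$ preserve the selected class. By Zariski's theorem on general lines, these loops generate the fundamental group of $\Omega$. Hence $G$ preserves the class.
\end{proof}

\section{Proofs of the main results}\label{sec:Final}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The Galois group is the joint monodromy group of the coverings $\cN_1,\ldots,\cN_k$ \cite{Harris}. By Proposition~\ref{prop:Transposition}, it contains an element $(1,\ldots,1,\tau)$ with $\tau$ a transposition. By Proposition~\ref{prop:Full} it maps onto the last factor, so the conjugates of this element generate that factor. The theorem follows by induction on $k$.
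\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:span}]
The Galois group preserves linear dependence. Some set of $\dim H_f$ critical rank-one tensors is a basis, so by Theorem~\ref{thm:Main} every such set is. Let $g$ be $f$ or a critical rank-$k$ tensor with $k\ge2$. The stabilizer of $g$ still induces all permutations of the critical rank-one tensors. If one coordinate of $g$ in one of these bases vanished, then all its coordinates in that basis would vanish. But $g\ne0$.
\end{proof}

For the remaining results we compare tensor spaces of different sizes. In the next lemma $k$ may exceed $\kappa(T)$. The definition of $\cN_k$ and Lemma~\ref{lem:Diff} require only that $k$ general tangent spaces be independent, and $\cN_k$ then dominates the variety of critical pairs $(g,f)$.

\begin{lem}\label{lem:Sum}
Let $V_\ell=U'_\ell\oplus U_\ell$ be decompositions into coordinate subspaces. Let $s=1$, or let $T(U)$ be admissible and $s\le\kappa(T(U))$. Suppose that the tangent spaces at $k-s$ general rank-one tensors of $T(U')$ are independent. Then the Galois group of the critical rank-$s$ tensors in $T(U)$ is a subquotient of that of the critical rank-$k$ tensors in $T$, and $D_k(T)\ge D_s(T(U))$.
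\end{lem}

\begin{proof}
Let $g_0$ be a sum of $k-s$ general real rank-one tensors in $T(U')$, with set of points $P_0$. Tangent spaces at points of $T(U')$ and of $T(U)$ lie in different graded pieces of $T$. Together with Lemma~\ref{lem:Enlarge}, this shows that $(P,h)\mapsto(P_0\cup P,g_0+h)$ maps the variety $\cN_s$ of $T(U)$ into $\cN_k$. The Jacobian of $\pi$ is nonzero at the image when $P$ is real and $h\in L_P$ is general. Hence it is nonzero at the image of a general point.

So for general $h$, the tensors $g_0+g$, with $g$ critical of rank $s$ for $h$, extend to distinct holomorphic branches of the critical rank-$k$ tensors near $g_0+h$. A loop of general tensors $h$ gives a loop $g_0+h$, which we perturb to a loop of general tensors of $T$. The perturbed loop permutes these branches as the original loop permutes the tensors $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radicals}]
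By Theorem~\ref{thm:Main}, the Galois group of the critical rank-$k$ tensors over $K$ is $\fS_{D_k}$. Apply Lemma~\ref{lem:Sum} with $s=1$ and $U=V''$. The critical space of a general tensor in $T(V'')$ has dimension at least $14$, so $D_k\ge14$ and the group is not solvable.

The gradient of the algebraic function $(f-g|f-g)$ of $f$ is $2(f-g)$, because the derivatives of $g$ are tangent to $\Sec_k(X)$. The field generated by an algebraic function over $\CC(f)$ contains its partial derivatives. So $g$ and its squared distance generate the same field.
\end{proof}

Now fix the $d_\ell$ as in Theorem~\ref{thm:Deflation}, and write $D_k(n)$ for $D_k$ when all $n_\ell=n$. We use the standard fact that a fibre of a generically finite dominant map from an irreducible variety to $T$ has at most as many isolated points as the degree of the map. This fact also gives the bound $D_1$ quoted before Theorem~\ref{thm:Deflation}.

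\begin{lem}\label{lem:Growth}
There is a constant $\gamma>0$ such that $D_1(n)\le e^{\gamma n}$ for all $n$, and $D_s(n)\ge e^{(s\gamma-o(1))n}$ for each fixed $s$.
\end{lem}

\begin{proof}
Let $U_\ell=\CC^n$. Let $a(n)$ be the largest number, over $h\in T(U)$, of isolated critical points of
\[ \Psi_h(u)=\sum_\ell d_\ell(u_\ell|u_\ell)-2h(u),\qquad u\in\bigoplus_\ell U_\ell. \]
B\'ezout's Theorem gives $a(n)\le(d-1)^{pn}$, and direct sums give $a(n+n')\ge a(n)a(n')$.

A critical rank-one tensor for a general $h$ has the form $\sigma x(v)$, with $\sigma\ne0$ and all $(v_\ell|v_\ell)=1$. It yields the critical point $tv$ of $\Psi_h$, where $\sigma t^{d-2}=1$. This point is isolated. Indeed, nearby critical points satisfy $(u_\ell|u_\ell)=h(u)\ne0$ for all $\ell$ by Euler's identity, so they arise in the same way, finitely many from each critical rank-one tensor. Counting also $u=0$, we get $a(n)\ge D_1(n)+1\ge2$. By Fekete's Lemma, there is $\gamma>0$ with $a(n)\le e^{\gamma n}$ and $a(n)=e^{(\gamma-o(1))n}$.

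It remains to show that $D_s(n+s)\ge a(n)^s$ for large $n$. Let $V_\ell=\CC^s\oplus U_\ell$ and $v_i=(e_i,\ldots,e_i)$ for $i=1,\ldots,s$. Take $h$ attaining $a(n)$, and put
\[ f_t=\sum_ix(v_i)+t^{2-d}h,\qquad g_t=\sum_i(1+t\mu_i)\,x(v_i+tu_i), \]
where $\mu_i\in\CC$ and $u_{i\ell}\perp e_i$. As $t\to0$, the function $t^{-2}\big((f_t-g_t|f_t-g_t)-t^{4-2d}(h|h)\big)$ of $(\mu,u)$ converges locally uniformly to
\[ \sum_i\Big(\mu_i^2+\sum_\ell d_\ell(u_{i\ell}|u_{i\ell})-2h(u_i)\Big). \]
This is a sum of $s$ copies of $\Psi_h$ and a nondegenerate quadratic form, in separate variables. So it has $a(n)^s$ isolated critical points. Near each of them there is an isolated critical point for small $t\ne0$, and these give distinct isolated points of $\pi^{-1}(f_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Deflation}]
Choose $0<\theta<1$ with $\theta^{d-1}>1-\eps$, and an integer $s>1/(1-\theta)$. We claim that for large $n$, the Galois group of the critical rank-$k$ tensors has a subquotient $\fS_D$ with $D>\max\{D_1(n),4\}$.

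For $2\le k\le s$, this follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Growth}, with $D=D_k(n)$. For $k>s$, write $V_\ell=U'_\ell\oplus U_\ell$ with $\dim U'_\ell=\lfloor\theta n\rfloor$. By Theorem~\ref{thm:BC}, we have $\rho=(1+o(1))N/(pn)$, and general tangent spaces in $T(U')$ are independent for up to $(\theta^{d-1}-o(1))\rho\ge k$ points. So Lemma~\ref{lem:Sum} and Theorem~\ref{thm:Main} give the subquotient $\fS_D$ with $D=D_s(n-\lfloor\theta n\rfloor)$. By Lemma~\ref{lem:Growth} and the choice of $s$, this $D$ is large enough.

Consider a tower of extensions as in the theorem. Every composition factor of the Galois group of its normal closure is cyclic or a subquotient of $\fS_{D_1}$. So every nonabelian simple subquotient of this group has order at most $D_1!$. Suppose that one critical rank-$k$ tensor is defined over the tower. All of them are conjugate, so all are defined over the normal closure. Then the alternating group of order $D!/2>D_1!$ is such a subquotient, a contradiction. As in the proof of Corollary~\ref{cor:radicals}, the squared distance generates the same field as the tensor.
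\end{proof}

We have not determined the Galois group for ranks beyond $\kappa(T)$, nor in formats that are not admissible. Half the generic rank is the limit of our method: once $2k\delta>N$, a general vector of $\Theta$ lies in infinitely many spaces $W_P$, so the argument of Proposition~\ref{prop:Transposition} breaks down. We expect Theorem~\ref{thm:Main} to hold in the whole range of Theorem~\ref{thm:Deflation}.

\end{document}
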